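\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rrule}{Reduction Rule}[section]
\newcommand{\dist}[2]{\overline{#1#2}}
\newcommand{\hyp}{\textsc{Hyperbolicity}}
\newcommand{\ov}{\textsc{Orthogonal Vectors}}
\newcommand{\problemdef}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Short Proofs for the Parameterized Complexity\\ of Graph Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolicity quantifies how far the distances in a graph are from those in a tree. Fluschnik, Komusiewicz, Mertzios, Nichterlein, Niedermeier, and Talmon showed that it can be computed in $O(2^{4k}+n+m)$ time on graphs with $n$ vertices, $m$ edges, and vertex cover number~$k$, and that a $2^{o(k)}n^{2-\epsilon}$-time algorithm would refute the Strong Exponential Time Hypothesis. We give a simpler proof of this theorem. Our hard instances are incidence graphs of set families, in which the disjoint sets are the only pairs at distance four. They satisfy all restrictions of the original statement, are bipartite, and raise the inapproximability threshold from $4/3$ to~$2$. We also give short, elementary proofs of the bounded-degree lower bound and of the other four algorithms in that paper.
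\end{abstract}

\section{Introduction}

The hyperbolicity of a graph, a notion due to Gromov~\cite{Gro87}, is zero when the graph has a tree metric and grows as the metric departs from one. It is small in many real networks, and algorithms for distance problems can take advantage of this. Since it is a maximum over quadruples of vertices, exhaustive search finds it in $O(n^4)$ time. Fast matrix products lower this to $O(n^{3.69})$~\cite{FIV15}, while the Strong Exponential Time Hypothesis (SETH) excludes truly subquadratic time~\cite{BCH16}.

Fluschnik et al.~\cite{F17} asked which graph parameters make linear time possible. The theorem featured in their abstract gives the answer for the vertex cover number~$k$ (Theorems~4.2 and~4.3 of the arXiv version, to which all our comparisons refer). First, $O(2^{4k}+n+m)$ time suffices. Second, under SETH, $2^{o(k)}n^{2-\epsilon}$ time does not, even on graphs with $O(n\log n)$ edges, diameter four, and domination number three.

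\paragraph{Our contributions.}
We prove this main theorem as Theorems~\ref{thm:vc} and~\ref{thm:lower}. The algorithm is the twin reduction of~\cite{F17}, and we only condense its analysis. The simplification is in the lower bound. The graph in~\cite{F17} contains two cliques of coordinates, a matching between them, and two paths attached to both the cliques and the vectors. Its distances have to be checked for each kind of vertex. We add four elements and three sets to the input set family and take the incidence graph. One observation then gives all the distances we need. The same graph yields hardness for maximum degree three, where \cite{F17} needs a separate case analysis and degree five.

The main theorem is complete at the end of the proof of Theorem~\ref{thm:lower}. Sections~\ref{sec:poly} and~\ref{sec:cograph} are independent of it and treat the remaining algorithms of~\cite{F17}; see Table~\ref{tab:results}. We do not revisit their reduction from \textsc{4-Independent Set}.

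\begin{table}[t]
\centering
\caption{The five algorithmic results, with parameter $k$. The last column lists ingredients of~\cite{F17} that we do without.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}\toprule
Parameter & Running time & Theorem & No longer needed\\\midrule
vertex cover number & $O(2^{4k}+n+m)$ & \ref{thm:vc} & \\
covering path number & $O(k^4(n+m))$ & \ref{thm:paths} & integer programming\\
feedback edge number & $O(k^4(n+m))$ & \ref{thm:fes} & integer programming\\
vertices of degree $\ge3$ & $O(k^8(n+m))$ & \ref{thm:deg3} & five of seven cases\\
distance to cographs & $O(4^{4k}n+4^km)$ & \ref{thm:cograph} & two auxiliary problems, a factor $k^7$\\\bottomrule
\end{tabular}
\end{table}

Refutations of SETH were announced in October 2026; see the account in~\cite{Chu26}. We make no use of them. Like those of~\cite{F17}, our reductions are unconditional and start from \ov. The corresponding conjecture follows from SETH and is reported in~\cite{Chu26} to be still open.

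\paragraph{Related work.}
Encoding vectors by an incidence graph is standard in lower bounds for the diameter~\cite{RV13,AWW16}. Testing a pair of vertices against two fixed ones comes from Borassi et al.~\cite{BCH16} and from~\cite{F17}. The reduction of~\cite{BCH16} produces large vertex covers, and its adaptation in~\cite{CDP19} concerns treewidth and clique-width. We know of no simpler proof of the vertex cover bound than that of~\cite{F17}. A vertex within distance two of all others also appears in their reduction from \textsc{4-Independent Set}. Coudert and Ducoffe related hyperbolicity to induced four-cycles~\cite{CD14} and compared incidence graphs with intersection graphs~\cite{CD16}; both viewpoints are present in our construction.

\section{Preliminaries and Basic Observations}

\paragraph{Graph theory.}
Graphs are finite, simple, and connected, unless stated otherwise. The distance between $x$ and $y$ is written~$\dist xy$. A subgraph is \emph{isometric} if its vertices have the same distances in it as in the whole graph. We let $[\ell]=\{1,\dots,\ell\}$.

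\paragraph{Hyperbolicity.}
For vertices $a,b,c,d$ of $G$, put
\[
f(a,b;c,d)=\dist ab+\dist cd-\max\{\dist ac+\dist bd,\ \dist ad+\dist bc\}.
\]
The \emph{hyperbolicity} $\delta(G)$ is the maximum of $f$ over all quadruples. This is the normalization of~\cite{F17}; many authors divide by two. We call $ab$ and $cd$ the \emph{diagonals} of the quadruple and the other four pairs its \emph{sides}. Swapping the two diagonals, or the ends of one, does not change~$f$.

\problemdef{\hyp}{A graph $G$ and a positive integer $\delta$.}{Is $\delta(G)\le\delta$?}

We use one known inequality~\cite{CCL15}.

\begin{lemma}\label{lem:diag}
$f(a,b;c,d)\le\min\{\dist ab,\dist cd\}$.
\end{lemma}
\begin{proof}
The sides add up to $(\dist ac+\dist cb)+(\dist ad+\dist db)\ge2\,\dist ab$. So the maximum in the definition of $f$ is at least~$\dist ab$, and $f\le\dist cd$. The other bound is symmetric.
\end{proof}

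\section{Parameter Vertex Cover}\label{sec:vc}

\paragraph{The algorithm.}
Vertices with the same open neighborhood are \emph{twins}.

\begin{rrule}[\cite{F17}]\label{rr:twins}
Delete all but four vertices from each larger class of twins.
\end{rrule}

\begin{theorem}\label{thm:vc}
The hyperbolicity of a graph with vertex cover number $k$ can be computed in $O(2^{4k}+n+m)$ time.
\end{theorem}
\begin{proof}
To find the twin classes in linear time, start with one class. For each vertex $x$ in turn, split the neighbors of $x$ off their current classes, in $O(1+\deg x)$ time.

Let $H$ be the result of Reduction Rule~\ref{rr:twins}. Sending each deleted vertex to a surviving twin maps walks of $G$ to walks of~$H$, so $H$ is isometric. Every permutation that preserves the twin classes is an automorphism of $G$, and every quadruple is moved into $H$ by one of them. Hence $\delta(H)=\delta(G)$. The vertices outside a minimum vertex cover have at most $2^k$ different neighborhoods. Thus $H$ has at most $k+4\cdot2^k$ vertices, and exhaustive search on $H$ takes $O(2^{4k})$ time.
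\end{proof}

\paragraph{The lower bounds.}
We identify binary vectors with sets.

\problemdef{\ov}{Families $\mathcal A$ and $\mathcal B$, each of $N\ge1$ subsets of $[\ell]$, where $\ell\ge1$.}{Are there disjoint sets $A\in\mathcal A$ and $B\in\mathcal B$?}

The \emph{OV conjecture} says that for every $\epsilon>0$ there is a constant $C$ such that instances with $\ell\le C\log N$ cannot be solved in $O(N^{2-\epsilon})$ time. It is implied by SETH~\cite{Wil05,IPZ01}.

\begin{lemma}\label{lem:reduction}
From an instance of \ov{} one can build, in $O(N\ell)$ time, a bipartite graph $G$ with $\delta(G)=4$ for a yes-instance and $\delta(G)\le2$ for a no-instance. It has $2N+\ell+7$ vertices, $O(N\ell)$ edges, a vertex cover of size $\ell+4$, diameter four, and domination number three.
\end{lemma}
\begin{proof}
Let $U=[\ell]\cup\{e_1,e_2,e_3,e_4\}$, with four new elements, and consider the sets
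\[
A'=A\cup\{e_1,e_2\},\quad u=\{e_2,e_3\},\quad B'=B\cup\{e_3,e_4\},\quad v=\{e_4,e_1\},\quad w=U,
\]
for all $A\in\mathcal A$ and $B\in\mathcal B$. Let $G$ be their incidence graph: it has a vertex for each set and for each element of~$U$, and each set is adjacent to its elements.

Every element is adjacent to $w$, so every set is within distance two of~$w$. Consequently, \emph{two sets are at distance two if they meet and at distance four otherwise, and all other distances are at most three.} The pairs at distance four are therefore $\{u,v\}$ and the pairs $\{A',B'\}$ with $A\cap B=\emptyset$. In particular, the diameter is four, and $\delta(G)\le4$ by Lemma~\ref{lem:diag}.

If $A\cap B=\emptyset$, then $f(A',B';u,v)=8-4=4$. Conversely, let $f(a,b;c,d)=4$. Both diagonals have length four by Lemma~\ref{lem:diag}. They are not both $\{u,v\}$, since that would give $f=0$. So one of them is a pair $\{A',B'\}$ with $A\cap B=\emptyset$. Finally, $f$ never equals three, because in a bipartite graph the three sums in its definition have the same parity.

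The set $U$ is a vertex cover. The set $\{e_1,e_3,w\}$ is dominating, and no smaller set is, because $u$, $v$, and the element $1$ have pairwise disjoint closed neighborhoods.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume SETH, or only the OV conjecture. For no $\epsilon>0$ can \hyp{} be solved in $2^{o(k)}n^{2-\epsilon}$ time, where $k$ is the vertex cover number. This holds even for bipartite graphs with $O(n\log n)$ edges, diameter four, and domination number three.
\end{theorem}
\begin{proof}
We may take $\epsilon<1$. For any fixed $C$ and $\ell\le C\log N$, the graph of Lemma~\ref{lem:reduction} has $n=O(N)$ and $2^{o(k)}=N^{o(1)}$. Such an algorithm would thus solve \ov{} in $O(N^{2-\epsilon/2})$ time for every~$C$.
\end{proof}

The gap between two and four also excludes every approximation factor below two. Moreover, the graphs can be given $O(n)$ edges, with a constant independent of~$C$: add $N\ell$ elements that belong only to~$w$, and put $w$ into the vertex cover.

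For bounded degree we use long paths and binary trees, as do~\cite{F17,ED16}.

\begin{theorem}\label{thm:degree}
Assume SETH, or only the OV conjecture. For no $\epsilon>0$ can \hyp{} be solved in $O(n^{2-\epsilon})$ time on graphs of maximum degree three.
\end{theorem}
\begin{proof}
Take $G$ from Lemma~\ref{lem:reduction}, and let $h=\lceil\log_2|V(G)|\rceil$ and $L=41h$. Form $G_L$ by subdividing every edge into $L$ edges. For a yes-instance, $\delta(G_L)\ge4L$.

Consider a no-instance, and suppose that $f(a,b;c,d)>3L$ in~$G_L$. Every vertex lies on a subdivided edge from a set to one of its elements. If two sets $S$ and $T$ share an element $z$, then any edges $Se$ and $Te'$ lie on the closed walk $S,e,w,e',T,z,S$. Vertices on these edges are hence within distance~$3L$. By Lemma~\ref{lem:diag} we may thus assume that $a,c$ lie on edges at $u$, and $b,d$ on edges at~$v$. For each of these four vertices $x$, let $t_x$ be its distance along its edge from $u$ or~$v$. For $x\in\{a,c\}$ and $y\in\{b,d\}$ we have $\dist xy=4L-t_x-t_y$: the route through $w$ has this length, and no route is shorter since $\dist uv=4L$. Then $\dist ab+\dist cd=\dist ad+\dist bc$, so $f\le0$, a contradiction. Hence $\delta(G_L)\le3L$.

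Now replace each original vertex $x$ by a binary tree of height at most $h$ with $\deg x$ leaves, and attach each edge at $x$ to its own leaf. The resulting graph $G^*$ has maximum degree three, and contracting the trees gives back~$G_L$. Every vertex of $G_L$ is within $2L$ of~$w$, so a shortest path of $G_L$ contains at most five original vertices. Each distance in $G^*$ therefore exceeds the corresponding one in $G_L$ by between $0$ and $5\cdot2h$, and $|\delta(G^*)-\delta(G_L)|\le20h$. Thus $\delta(G^*)\ge144h$ for a yes-instance and $\delta(G^*)\le143h$ otherwise. For $\ell=O(\log N)$, the graph $G^*$ is built in $O(N\log^2N)$ time.
\end{proof}

\section{Polynomial Dependence on the Parameter}\label{sec:poly}

Let $K$ be a nonempty vertex set containing all vertices of degree other than two. Each component of $G-K$ is a path. Together with its two edges to $K$, it forms a \emph{thread} $v_0,\dots,v_\ell$, whose \emph{ends} $v_0,v_\ell\in K$ may coincide. Let $\kappa$ be $|K|$ plus the number of threads. For $0\le i,j\le\ell$ and every vertex $y$ not inside the thread,
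\begin{align}
\dist{v_i}{y}&=\min\{i+\dist{v_0}{y},\ \ell-i+\dist{v_\ell}{y}\},\label{eq:out}\\
\dist{v_i}{v_j}&=\min\{|i-j|,\ \ell+\dist{v_0}{v_\ell}-|i-j|\}.\label{eq:in}
\end{align}
After a breadth-first search from each vertex of~$K$, these formulas give any distance in constant time.

A vertex $y$ is \emph{$x$-far} if none of its neighbors is farther from $x$ than $y$ is. Let $F(x)$ consist of $K$ and the $x$-far vertices. Inside a thread, an $x$-far vertex lies within one step of a point where the two terms of \eqref{eq:out} or~\eqref{eq:in} agree. So $F(x)$ can be listed in $O(\kappa)$ time, and $Z=\bigcup_{s\in K}F(s)$ has $O(\kappa^2)$ vertices.

It is known that the ends of each diagonal may be assumed far from each other; this is due to Nogu\`es and Soto G\'omez (see~\cite{CNV21}). We go one step further and slide the diagonals along the threads. This replaces the integer programs of~\cite{F17}.

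\begin{lemma}\label{lem:slide}
Some quadruple with $f(a,b;c,d)=\delta(G)$ has $b\in F(a)$, $d\in F(c)$, and either $a\in Z$ or $\dist ac\le1$.
\end{lemma}
\begin{proof}
Choose the quadruple by the following criteria, in order: maximize~$f$; maximize $\dist ab+\dist cd$; minimize the sum of the sides; minimize the distance from $a$ to~$K$; minimize that from $c$ to~$K$. Moving a vertex one step away from its diagonal partner would raise $\dist ab+\dist cd$ without lowering~$f$. So each of the four vertices is far from its partner. By the symmetries of $f$, it remains to refute the assumption that none of them is in $Z$ and all sides have length at least two.

Under this assumption, the neighbors of $a$ and $b$ can be named $a^{\pm1}$ and $b^{\pm1}$ so that, with $a^0=a$ and $b^0=b$, the distance from $a^\sigma$ to $b^\sigma$ is $\dist ab$ for all $\sigma\in\{-1,0,1\}$. If $a$ and $b$ share a thread, this follows from~\eqref{eq:in}. Otherwise let $a=v_i$. Since $b\notin Z$, one neighbor of $b$ is farther from $v_0$ than $b$ is and the other is closer, and likewise for~$v_\ell$. Let $b^{+1}$ be the one farther from~$v_0$. It is closer to~$v_\ell$, as otherwise $b$ would not be $a$-far, by~\eqref{eq:out}. With $a^{\pm1}=v_{i\mp1}$, both terms of~\eqref{eq:out} stay constant. Name the neighbors of $c$ and $d$ in the same way.

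Now move to $(a^\sigma,b^\sigma;c^\tau,d^\tau)$, where $\sigma,\tau\in\{-1,0,1\}$. The diagonals keep their lengths. Fix a shortest path for each side. It has at least two edges, so we can follow the move by adding or removing an edge at each end. This changes its length by $\pm\sigma\pm\tau$, with signs that depend only on the path. The two sums of opposite sides thus grow by at most $2\lambda(\sigma,\tau)$ and $2\mu(\sigma,\tau)$, for linear forms $\lambda,\mu$ with coefficients in $\{-1,0,1\}$.

Pick $(\sigma,\tau)\ne(0,0)$ in $\{-1,0,1\}^2$ with $\lambda(\sigma,\tau)=0$. If $\mu(\sigma,\tau)\ne0$, then this move or its negative shortens the sides in total and does not lower~$f$. If $\mu(\sigma,\tau)=0$, then neither of the two moves harms the first three criteria. One of them brings $a$ closer to $K$, or fixes $a$ and brings $c$ closer to~$K$. In each case our choice is contradicted.
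\end{proof}

A vertex outside $Z$ has degree two. So Lemma~\ref{lem:slide} leaves $O(\kappa^2n)$ choices for $(a,c)$, and then $O(\kappa)$ choices for each of $b$ and~$d$. Trying them all computes $\delta(G)$ in $O(\kappa^4(n+m))$ time. It remains to bound~$\kappa$. We take $K$ to be the set of vertices of degree other than two, or a single vertex if $G$ is a cycle.

\begin{theorem}\label{thm:paths}
If $k$ paths whose inner vertices have degree two cover all vertices of $G$, then $\delta(G)$ can be computed in $O(k^4(n+m))$ time. The paths need not be given.
\end{theorem}
\begin{proof}
For a cycle, $\kappa=2$. Otherwise each path meets $K$ in at most two vertices and meets at most one component of $G-K$, so $\kappa\le3k$.
\end{proof}

\begin{rrule}[\cite{F17}]\label{rr:leaf}
While there is a vertex of degree one, delete it.
\end{rrule}

This takes linear time and leaves an isometric subgraph. It preserves hyperbolicity: a quadruple with $f>0$ has four distinct vertices, by the triangle inequality, and replacing a leaf by its neighbor then lowers all three sums by one. In the next two theorems we apply this rule first and assume $k\ge1$. We may also assume that the result is neither a single vertex nor a cycle, for which $\kappa\le2$.

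\begin{theorem}\label{thm:fes}
The hyperbolicity of a graph with feedback edge number $k$ can be computed in $O(k^4(n+m))$ time.
\end{theorem}
\begin{proof}
The rule preserves $k=m-n+1$. Afterwards $\sum_{s\in K}(\deg s-2)=2k-2$, with every term positive. The degrees in $K$ therefore add up to less than~$6k$, and $\kappa=O(k)$.
\end{proof}

\begin{rrule}[after \cite{F17}]\label{rr:threads}
Among the threads with the same pair of ends, keep a shortest one, the four longest of even length, and the four longest of odd length. Delete the inner vertices of the others.
\end{rrule}

\begin{theorem}\label{thm:deg3}
The hyperbolicity of a graph with $k$ vertices of degree at least three can be computed in $O(k^8(n+m))$ time.
\end{theorem}
\begin{proof}
Reduction Rule~\ref{rr:threads} takes $O(k^2+n+m)$ time and leaves $\kappa=O(k^2)$. We show that deleting one discarded thread $P=v_0,\dots,v_\ell$ preserves hyperbolicity. The remaining graph $H$ is isometric, since a shortest parallel thread is kept. Take an optimal quadruple with a vertex inside~$P$. One of the four kept threads of the parity of $P$ has no vertex of the quadruple inside it. Call it $P'=v'_0,\dots,v'_{\ell+2t}$, where $v'_0=v_0$ and $t\ge0$.

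Suppose that $t=0$ or that no diagonal has both ends inside~$P$. Move each vertex $v_i$ of the quadruple inside $P$ to~$v'_{i+t}$. Its distance to an unmoved vertex grows by exactly $t$, by~\eqref{eq:out}. The distance between two moved vertices grows by between $0$ and $2t$, by~\eqref{eq:in}. If $j$ vertices move, then $\dist ab+\dist cd$ grows by exactly $jt$ and the other two sums by at most~$jt$. So $f$ does not decrease, and the new quadruple lies in~$H$.

Otherwise, Lemma~\ref{lem:diag} and~\eqref{eq:in} give $\delta(G)\le g$, where $g=\lfloor(\ell+\dist{v_0}{v_\ell})/2\rfloor$. As $P'$ is longer than $P$, it forms a cycle with a shortest $v_0$--$v_\ell$ path of~$H$. This cycle is isometric by \eqref{eq:out} and~\eqref{eq:in}, and its length is $2r$ or $2r+1$ for some $r\ge g+1$. On it, take the diagonals at positions $\{0,r\}$ and $\{\lceil r/2\rceil,\lceil r/2\rceil+r\}$. Both have length $r$, and both sums of opposite sides are at most $r+1$. Hence $\delta(H)\ge r-1\ge g\ge\delta(G)$.
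\end{proof}

\section{Parameter Distance to Cographs}\label{sec:cograph}

Cographs are the possibly disconnected graphs with no induced four-vertex path. In linear time one can either find such a path in a graph or find a binary \emph{cotree}, which builds the graph from single vertices by disjoint unions and joins~\cite{BCHP08}. As in~\cite{F17}, we group vertices into types and run a dynamic program on the cotree; Bentert and Nichterlein~\cite{BN18} use such types for the diameter. Our program records the quadruples directly.

\begin{theorem}\label{thm:cograph}
If deleting $k$ vertices turns $G$ into a cograph, then $\delta(G)$ can be computed in $O(4^{4k}n+4^km)$ time.
\end{theorem}
\begin{proof}
Branching on induced four-vertex paths, to increasing depth, finds a deletion set $X$ with $|X|\le k$ in $O(4^k(n+m))$ time. Let $H$ be $G$ without the edges that meet~$X$. This is a cograph, so its distances $d_H$ lie in $\{0,1,2,\infty\}$. For all vertices $y$ and~$z$,
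\begin{equation}\label{eq:co}
\dist yz=\min\bigl\{d_H(y,z),\ \min_{x\in X}(\dist yx+\dist xz)\bigr\}.
\end{equation}
The \emph{type} of $y$ is the vector $(\dist yx)_{x\in X}$. For $y\notin X$, it is determined by the $H$-distance from $y$ to the set $N(x)\setminus X$ for each $x\in X$, as one sees by cutting a shortest path at its first vertex in~$X$. So there are at most $4^k+k$ types. We compute and number them in $O((k+1)(n+m))$ time, by breadth-first search and radix sort.

Consider a node of the cotree of $H$ and a map from a set $I\subseteq[4]$ to the vertices below it. The \emph{profile} of the map consists of $I$, the types of the images, and their distances in the cograph built at that node. For each $I$ there are $O(4^{k|I|})$ possible profiles. We tabulate the profiles that occur, from the leaves upwards.

At an inner node, a map is the union of two maps with disjoint domains, one into each child, and their profiles determine its profile. Under a disjoint union, the distances between the children are~$\infty$. Under a join they are~$1$, and each $\infty$ within a child becomes~$2$. A node thus takes $O(4^{4k})$ time. At the root, each profile with $I=[4]$ gives its value of $f$ through~\eqref{eq:co}, in $O(|X|+1)$ time. The largest value is~$\delta(G)$.
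\end{proof}

\section{Conclusion}

The hardness of \hyp{} for small vertex covers comes down to one configuration: two disjoint sets that both meet two fixed disjoint sets. An incidence graph turns this configuration into hyperbolicity four, and otherwise has hyperbolicity at most two.

The lower bound shows only that the dependence on $k$ is exponential, and it would be good to know the best base in Theorem~\ref{thm:vc}. One may also ask whether sliding arguments like Lemma~\ref{lem:slide} help with the feedback vertex number, a parameter left open in~\cite{F17}.

\end{document}
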